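\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\arabic*)},ref={\rm\arabic*}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\lra}{\longrightarrow}

\title[A short proof of the moving lemma]{A short proof of the moving lemma for cohomology with support}
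\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Schreieder's moving lemma for cohomology with support. The original proof rests on Levine's refinement of Chow's moving lemma. Ours uses no moving lemma for cycles: supports are moved by divisors of rational functions, which are found by interpolation at finitely many points. The argument needs no smooth compactification, so it applies to every smooth quasi-projective variety over any field.
\end{abstract}

\maketitle

\section{Introduction}

Chow's moving lemma \cite{chow} puts an algebraic cycle on a smooth quasi-projective variety in good position with respect to a closed subset $S$. The effacement theorems of Quillen \cite{quillen}, Bloch--Ogus \cite{BO}, and Gabber (see \cite{CTHK}) do the same for the support of a cohomology class when $S$ is finite. Schreieder \cite{Sch} showed that supports can be moved with respect to an arbitrary $S$, provided that the variety has a smooth projective compactification.

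His proof lets correspondences act on cohomology with support and then moves the diagonal. Both the new cycle and the rational equivalence leading to it have to be in good position. This is more than the classical moving lemma asserts, and it is deduced from Levine's moving lemma for Bloch's cycle complex; see \cite{levine} and \cite[Theorem 2.1]{Sch}. In this note we show that Serre's vanishing theorem, Nakayama's lemma, and a dimension count suffice.

\subsection{Main result}
Let $k$ be any field, and let $H^\ast_Z(X,n)$ be a cohomology theory with support that has the properties listed in Section \ref{sec:axioms}. All of them are among the hypotheses of \cite[Theorem 1.1]{Sch}. They hold for instance for \'etale cohomology with coefficients in $\mu_{\ell^r}^{\otimes n}$ and for $\ell$-adic pro-\'etale cohomology, where $\ell$ is invertible in $k$; see \cite[Proposition 3.2]{Sch}.

\begin{theorem}[Moving lemma]\label{thm:main}
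Let $S$ and $Z$ be closed subsets of a smooth equi-dimensional quasi-projective $k$-scheme $X$, with $\dim Z<\dim X$. Then $X$ contains a closed subset $Z'$ of pure dimension $\dim Z$ and a closed subset $W\supset Z\cup Z'$ of pure dimension $\dim Z+1$ such that both $Z'$ and $W\setminus Z$ meet $S$ properly and, for all $n$,
\[
\im\big(H^\ast_Z(X,n)\to H^\ast_W(X,n)\big)\subset \im\big(H^\ast_{Z'}(X,n)\to H^\ast_W(X,n)\big).
\]
\end{theorem}

If $X$ has a smooth projective compactification, this is \cite[Theorem 1.1]{Sch}. We also recover the refinement in \cite[Theorem 5.1]{Sch}, which allows a morphism $S\to X$ and controls $W$ when $X$ is shrunk; see Theorem \ref{thm:body}, Proposition \ref{prop:local}, and Remark \ref{rem:comparison}.

The proof runs as follows. Put $d=\dim X$, and fix a finite set $F$ of closed points of $X$. Choose $d$ hypersurfaces that contain the diagonal $\Delta\subset X\times X$ and cut it out near $F$. The first $d-1$ of them define a variety on which $\Delta$ is a divisor, and the last one moves this divisor off $F$. This moves all classes supported on $Z$ to a support that avoids $F$ and is in good position outside $Z$. If $F$ meets every component of $Z\cap S$, then the excess dimension of the intersection with $S$ drops. After $\codim_XZ$ such steps there is no excess left.

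\subsection{Effacement theorems}
For a subset $S\subset X$, let $H^\ast_Z(X_S,n)$ be the direct limit of the groups $H^\ast_{Z\cap V}(V,n)$ over the open neighbourhoods $V$ of $S$. The following result extends \cite[Corollaries 1.2 and 1.4]{Sch} to all smooth quasi-projective varieties, with no appeal to resolution of singularities.

\begin{corollary}[Global and local effacement]\label{cor:effacement}
Let $X$ be as in Theorem \ref{thm:main}, let $Z\subset X$ be closed of codimension $c\geq1$, and let $S\subset X$. In each of the following cases, the assertion holds for a suitable closed subset $W\supset Z$ of dimension $\dim Z+1$.
\begin{enumerate}
\item\label{it:global} If $S$ is closed and $\dim S<c$, then $H^\ast_Z(X,n)\to H^\ast_{W\cap U}(U,n)$ vanishes for some open $U\supset S$.
\item\label{it:local} If $S$ is closed and $\dim S<c-1$, or if $S$ is finite, then $H^\ast_Z(X_S,n)\to H^\ast_W(X_S,n)$ vanishes.
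\end{enumerate}
\end{corollary}

\subsection{Relation to earlier work}
From \cite{Sch} we take the axioms, the idea of acting by a cycle equivalent to the diagonal, the formulas \eqref{eq:supports} for the new supports, and the idea behind Proposition \ref{prop:local}. We depart from \cite{Sch} in two ways. First, the diagonal is never put in good position. It is only moved off finitely many points, and the induction takes place on the support. Second, we push forward through projective space rather than through a compactification of $X$, and the single Lemma \ref{lem:vanishing} replaces the calculus of correspondences in \cite[Section 4]{Sch}.

The individual techniques have a long history. Lowering the excess by passing to a residual cycle is part of the classical proof of Chow's lemma \cite{chow,roberts}. That proof, with its projecting cones, was adapted to supports on affine or projective varieties by Levine \cite{levine}; see also \cite{ross}. The diagonal appears as a divisor on a relative curve in Quillen's argument \cite{quillen}, in Voevodsky's standard triples \cite[Lecture 11]{MVW}, and in Panin's moving lemma \cite{panin}. Hypersurfaces of large degree are used to move cycles by Gabber--Liu--Lorenzini \cite{GLL}, and pushforwards that are proper only on the support are used in \cite{CR}. A related induction by residual intersections, for Chow groups of regular local rings, appears in \cite[Theorem 3.1]{CD}.

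Kok--Zhou \cite{KZ} and Alexandrou--Schreieder \cite{AS} obtain the functoriality of refined unramified cohomology, an application in \cite{Sch}, by methods that bypass the moving lemma. We know of no earlier proof of the moving lemma itself other than that of \cite{Sch}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Schemes are separated and of finite type over $k$, and varieties are integral. The dimension of a constructible set is that of its closure, and $\dim\emptyset=-\infty$. We write $|\Gamma|$ for the support of a cycle $\Gamma$.

If $S$ is an $X$-scheme and $A\subset X$ is constructible, then $A_S\subset S$ denotes the preimage of $A$. For a finite family $\cS$ of $X$-schemes, we write
\[
\codim_{\cS}A\geq j\quad\text{if}\quad \dim A_S\leq\dim S-j\ \text{ for all }S\in\cS .
\]
This condition passes to finite unions and to constructible subsets, and it forces $A_S=\emptyset$ when $\dim S<j$. A locally closed subset of pure codimension $j$ \emph{meets a closed subset properly} if the condition holds for the family of irreducible components of the latter.

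\subsection{Hypersurfaces through a closed subset}
Let $M$ be a quasi-projective scheme with a very ample sheaf $\cO(1)$, and let $\cI$ be the ideal sheaf of a reduced closed subscheme $D\subset M$, possibly empty. The \emph{value} of a section of $\cI(m)$ at a closed point $y$ is its image in $\cI\otimes\kappa(y)$, formed with a fixed trivialization of $\cO(1)$ at $y$.

\begin{lemma}\label{lem:hypersurface}
Let $\cT$ be a finite family of $M$-schemes, and prescribe non-zero values at finitely many closed points of $M$. For every sufficiently large $m$, some $s\in H^0(M,\cI(m))$ takes these values and satisfies $\codim_{\cT}(\{s=0\}\setminus D)\geq1$.
\end{lemma}

\begin{proof}
For each $T\in\cT$, pick a closed point on every irreducible component of $(M\setminus D)_T$. The images of these points are closed points of $M$ at which $\cI=\cO_M$. Prescribe the value $1$ at those among them that do not yet have a value. Any section with all the prescribed values then satisfies the inequality.

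To find such a section, we may replace $M$ and $D$ by their projective closures. Let $\mathcal K$ be the kernel of the surjection $\cI\to\bigoplus_y\cI\otimes\kappa(y)$, where $y$ runs through our finitely many points. By Serre's vanishing theorem, $H^1(M,\mathcal K(m))=0$ for $m\gg0$, so the section exists.
\end{proof}

Repeated use of the lemma gives sections $s_j\in H^0(M,\cI(m_j))$ for $j\geq 1$, each with prescribed non-zero values at finitely many closed points, such that
\begin{equation}\label{eq:cut}
D_j:=\{s_1=\dots=s_j=0\}\supset D\quad\text{satisfies}\quad\codim_{\cT}(D_j\setminus D)\geq j.
\end{equation}
Indeed, put $D_0=M$, and obtain $s_j$ by applying the lemma to the schemes $(D_{j-1}\setminus D)_T$ with $T\in\cT$.

\subsection{Moving the diagonal off finitely many points}
Let $X\subset\PP^N$ be a smooth locally closed subvariety of dimension $d\geq1$. Its closure $\bar X$ may be singular. Put $M:=\bar X\times X$. The diagonal map $\delta\colon X\to M$ is a closed immersion, and we denote its image by $\Delta$.

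\begin{lemma}\label{lem:diagonal}
Let $F\subset X$ be a finite set of closed points, and let $\cT$ be a finite family of $M$-schemes. There are a closed subvariety $C\subset M$ containing $\Delta$ and a $d$-cycle $\Gamma$ on $C$, rationally equivalent to $\Delta$ on $C$, such that
\[
|\Gamma|\cap\delta(F)=\emptyset,\qquad\codim_{\cT}(C\setminus\Delta)\geq d-1,\qquad\codim_{\cT}(|\Gamma|\setminus\Delta)\geq d.
\]
\end{lemma}

\begin{proof}
We may assume that $F\neq\emptyset$. Let $\cI$ be the ideal sheaf of $D:=\Delta$. At each $y\in\delta(F)$, the schemes $M$ and $\Delta$ are regular of dimensions $2d$ and $d$, so $\cI\otimes\kappa(y)$ has dimension $d$. Choose $s_1,\dots,s_d$ as in \eqref{eq:cut} whose values at each such $y$ form a basis. We take $m_d$ so large that Lemma \ref{lem:hypersurface}, applied to the unit ideal and the schemes $(D_{d-1}\setminus\Delta)_T$, also gives a section $t\in H^0(M,\cO(m_d))$ with no zero on $\delta(F)$ and with
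\begin{equation}\label{eq:t}
\codim_{\cT}\big((D_{d-1}\cap\{t=0\})\setminus\Delta\big)\geq d.
\end{equation}
Let $C$ be an irreducible component of $D_{d-1}$ that contains $\Delta$, with its reduced structure.

Let $y\in\delta(F)$. By Nakayama's lemma, $s_1,\dots,s_d$ generate $\cI_y$, so they are part of a regular system of parameters of $\cO_{M,y}$. Thus $\cO_{M,y}/(s_1,\dots,s_{d-1})$ is a domain of dimension $d+1$, and hence it equals $\cO_{C,y}$. It follows that $\dim C=d+1$ and that the rational function $s_d/t$ on $C$ is a local equation for $\Delta$ at $y$. Therefore the support of
\[
\Gamma:=\Delta-\Div_C(s_d/t)
\]
avoids $\delta(F)$. We have $C\subset D_{d-1}$ and $|\Gamma|\subset D_d\cup(D_{d-1}\cap\{t=0\})$, so the two inequalities follow from \eqref{eq:cut} and \eqref{eq:t}.
\end{proof}

\section{Cohomology with support and an action by cycles}\label{sec:axioms}

We consider pairs $(X,Z)$, where $X$ is smooth, equi-dimensional, and quasi-projective and $Z\subset X$ is closed. A morphism $(X,Z)\to(Y,W)$ is a morphism $f\colon X\to Y$ with $f^{-1}(W)\subset Z$. Our cohomology theory is a contravariant functor
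\[
(X,Z)\longmapsto H_Z(X)=\bigoplus_{i,n}H^i_Z(X,n)
\]
to bigraded abelian groups. For $U\subset X$ open, $H_Z(U)$ stands for $H_{Z\cap U}(U)$. We require the following properties, which are contained in conditions C1, C2 with C2(a), C3, and C4 with C4(a)--(c) of \cite[Section 3]{Sch}.

\begin{enumerate}[label={\rm(H\arabic*)},ref={\rm(H\arabic*)}]
\item\label{H1} (Excision) Restriction $H_Z(X)\to H_Z(U)$ is bijective for every open $U\supset Z$.

\item\label{H2} (Pushforwards) A proper morphism $f\colon X\to Y$ with $f(Z)\subset W$ induces a homomorphism $f_\ast\colon H_Z(X)\to H_W(Y)$ of bidegree $(2e,e)$, where $e=\dim Y-\dim X$. These maps are compatible with composition and with base change along open immersions $Y'\to Y$. For $f=\id$, we write $\iota_\ast$.

\item\label{H3} (Triples) Closed subsets $Z\subset W\subset X$ give a long exact sequence
\[
\cdots\lra H^i_Z(X,n)\xrightarrow{\ \iota_\ast\ }H^i_W(X,n)\xrightarrow{\mathrm{restr}}H^i_W(X\setminus Z,n)\lra H^{i+1}_Z(X,n)\lra\cdots.
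\]

\item\label{H4} (Action of cycles) A cycle $\Gamma$ of codimension $e$ on $X$ and a closed subset $C\supset|\Gamma|$ give a homomorphism $\cl_C(\Gamma)\cup{}\colon H_Z(X)\to H_{C\cap Z}(X)$ of bidegree $(2e,e)$. It is additive in $\Gamma$, and
\begin{enumerate}[label={\rm(\alph*)}]
\item it vanishes if $\Gamma$ is rationally equivalent to zero on $C$;
\item it equals $g_\ast g^\ast$ if $\Gamma=C$ is a smooth subvariety with inclusion $g\colon C\to X$;
\item $\cl_{C'}(\Gamma)\cup\alpha=\iota_\ast(\cl_C(\Gamma)\cup\alpha)$ for every closed $C'\supset C$.
\end{enumerate}
\end{enumerate}

For $Z\subset W$ and $U\subset X$ open, the map $H_Z(X)\to H_W(U)$ is always $\alpha\mapsto(\iota_\ast\alpha)|_U=\iota_\ast(\alpha|_U)$. By \ref{H3}, the inclusion of images in Theorem \ref{thm:main} holds if and only if $H_Z(X)\to H_W(X\setminus Z')$ is zero.

\begin{remark}\label{rem:formal}
We record three formal consequences of the axioms.
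\begin{enumerate}
\item We have $H_\emptyset(X)=0$. Indeed, for $Z=W=\emptyset$ the restriction map in \ref{H3} is the identity, so $\iota_\ast$ is both zero and injective.
\item Hence, for $Z=W$, the map $\iota_\ast$ is bijective. It is also idempotent, so it is the identity. By base change, $\varphi_\ast\varphi^\ast=\id$ for every isomorphism $\varphi$ of pairs. Thus in \ref{H4}(b) we may take for $g$ any closed immersion of a smooth variety with image $C$.
\item\label{it:components} A class that vanishes on each connected component of $X$ is zero. Indeed, let $X=X_1\sqcup X_2$, and let $\beta\in H_W(X)$ vanish on $X_1$ and $X_2$. By \ref{H3}, $\beta=\iota_\ast\beta_1$ with $\beta_1\in H_{W\cap X_1}(X)$. Then $\beta_1|_{X_1}=\beta|_{X_1}=0$, so $\beta_1=0$ by \ref{H1}.
\end{enumerate}
\end{remark}

\section{A vanishing criterion on open varieties}\label{sec:vanishing}

The next lemma is the only place where the action of cycles is used.

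\begin{lemma}\label{lem:vanishing}
Let $X\subset\PP^N$ be a smooth locally closed subvariety, let $Z\subset W\subset X$ be closed, and let $U\subset X$ be open. Suppose that the diagonal $\Delta_U\subset X\times U$ and a cycle $\Gamma$ are supported on a closed subset $C\subset X\times U$ and are rationally equivalent on $C$. Suppose further that
\[
A:=C\cap(Z\times U)
\]
is closed in $\PP^N\times U$, disjoint from $|\Gamma|$, and contained in $X\times W$. Then $H_Z(X)\to H_W(U)$ is zero.
\end{lemma}

\begin{proof}
We may assume that $U\neq\emptyset$. Let $p\colon X\times U\to X$ be the projection and $\delta\colon U\to X\times U$ the diagonal map. For $\alpha\in H_Z(X)$, we have $p^\ast\alpha\in H_{Z\times U}(X\times U)$ and $\delta^\ast p^\ast\alpha=\alpha|_U$. In $H_A(X\times U)$, we get
\begin{equation}\label{eq:zero}
\delta_\ast(\alpha|_U)=\cl_C(\Delta_U)\cup p^\ast\alpha=\cl_C(\Gamma)\cup p^\ast\alpha=0.
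\end{equation}
The first equality holds by \ref{H4}(b) and (c), and the second by \ref{H4}(a). The third holds because, by \ref{H4}(c), the class comes from one with support $|\Gamma|\cap(Z\times U)=\emptyset$.

We now push \eqref{eq:zero} down to $U$. Choose an open subset $P\subset\PP^N$ that contains $X$ as a closed subset, and let $g\colon X\times U\to P\times U$ be the resulting closed immersion. The graph $\gamma\colon U\to\PP^N\times U$ of the inclusion $U\subset\PP^N$ is a closed immersion whose base change to $P\times U$ is $g\circ\delta$. As $A$ is closed in $\PP^N\times U$, we have a class
\[
\gamma_\ast(\alpha|_U)\in H_A(\PP^N\times U).
\]
By \ref{H2} and \eqref{eq:zero}, its restriction to $P\times U$ is $g_\ast\delta_\ast(\alpha|_U)=0$. Since $A\subset P\times U$, the class itself vanishes by \ref{H1}. Finally, the projection $q\colon\PP^N\times U\to U$ is proper, maps $A$ into $W$, and satisfies $q\circ\gamma=\id$. Hence $\iota_\ast(\alpha|_U)=q_\ast\gamma_\ast(\alpha|_U)=0$ in $H_W(U)$.
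\end{proof}

\section{The moving lemma}\label{sec:moving}

We prove Theorem \ref{thm:main} in the following more flexible form.

\begin{theorem}\label{thm:body}
Let $X$ be a smooth quasi-projective scheme of pure dimension $d$, and let $\cS$ be a finite family of $X$-schemes. Let $c\geq1$, and let $Z\subset X$ be closed with $\dim Z\leq d-c$. Then there are closed subsets $Z'$ and $W\supset Z\cup Z'$ of $X$ such that $H_Z(X)\to H_W(X\setminus Z')$ is zero and
\[
\codim_{\cS}Z'\geq c,\qquad\codim_{\cS}(W\setminus Z)\geq c-1.
\]
\end{theorem}

\subsection{A single move}

\begin{proposition}\label{prop:step}
In the setting of Theorem \ref{thm:body}, assume that $X$ is irreducible, and let $F\subset X$ be a finite set of closed points. Then there are closed subsets $Z'$ and $W\supset Z\cup Z'$ of $X$ such that $H_Z(X)\to H_W(X\setminus Z')$ is zero and
\[
Z'\cap F=\emptyset,\qquad\codim_{\cS}(Z'\setminus Z)\geq c,\qquad\codim_{\cS}(W\setminus Z)\geq c-1.
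\]
\end{proposition}

\begin{proof}
We may assume that $Z\neq\emptyset$, so that $d\geq1$, and we add the points of $F$ to $\cS$. Embed $X$ in $\PP^N$, and let $\bar Z\subset\bar X$ be the closures of $Z$ and $X$. The closed set $R:=\bar Z\setminus Z$ is disjoint from $X$ and has dimension at most $d-c-1$. Let $C$ and $\Gamma$ be given by Lemma \ref{lem:diagonal} for $F$ and the family
\[
\cT:=\{\bar Z\times S,\ R\times S\mid S\in\cS\}
\]
of schemes over $M=\bar X\times X$.

For $E\subset M$ constructible and $Y\subset\bar X$ closed, let $E[Y]\subset X$ be the image of $E\cap(Y\times X)$ under the second projection. This set is constructible, and it is closed if $E$ is. Put
\begin{equation}\label{eq:supports}
W:=C[\bar Z],\qquad Z':=C[R]\cup|\Gamma|[\bar Z]\subset W .
\end{equation}
The contributions from outside the diagonal are
\begin{equation}\label{eq:B}
B:=(C\setminus\Delta)[\bar Z],\qquad B':=(C\setminus\Delta)[R]\cup(|\Gamma|\setminus\Delta)[\bar Z].
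\end{equation}
Since $\Delta[\bar Z]=Z$, $\Delta[R]=\emptyset$, and $|\Gamma|\cap\delta(F)=\emptyset$, we have
\begin{equation}\label{eq:decomposition}
W=Z\cup B,\qquad Z'\subset(Z\setminus F)\cup B'.
\end{equation}

For $S\in\cS$, the set $E[Y]_S$ is the image of $E_{Y\times S}$ under the projection $Y\times S\to S$. So for $Y\in\{\bar Z,R\}$, the inequality $\codim_{\cT}E\geq j$ implies $\codim_{\cS}E[Y]\geq j-\dim Y$. The bounds in Lemma \ref{lem:diagonal} therefore give
\[
\codim_{\cS}B\geq c-1,\qquad\codim_{\cS}B'\geq c.
\]
In particular, $B'\cap F=\emptyset$, because $c\geq1$ and the points of $F$ belong to $\cS$. By \eqref{eq:decomposition}, the three displayed conditions of the proposition hold.

Finally, let $U:=X\setminus Z'$. As $U$ avoids $C[R]$, the set $A:=C\cap(Z\times U)$ equals $C\cap(\bar Z\times U)$, which is closed in $\PP^N\times U$. As $U$ avoids $|\Gamma|[\bar Z]$, the set $A$ is disjoint from $|\Gamma|$. It lies in $X\times W$ by the definition of $W$. Lemma \ref{lem:vanishing}, applied to the restrictions of $C$ and $\Gamma$ to $X\times U$, shows that $H_Z(X)\to H_W(U)$ is zero.
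\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm:body}]
By Remark \ref{rem:formal}\eqref{it:components}, we may treat each component of $X$ separately, replacing the members of $\cS$ by the preimages of that component. So assume that $X$ is irreducible, and add $X$ to $\cS$. Starting with $Z_0:=Z$, we construct closed subsets $Z_0,\dots,Z_c$ with
\begin{equation}\label{eq:induction}
\dim Z_j\leq d-c,\qquad\codim_{\cS}Z_j\geq j.
\end{equation}

Suppose that $Z_{j-1}$ is given, where $1\leq j\leq c$. For each $S\in\cS$, pick a closed point on every irreducible component of $(Z_{j-1})_S$, and let $F\subset X$ be the set of images of these points. Applied to $Z_{j-1}$ and $F$, Proposition \ref{prop:step} gives closed subsets $Z_j$ and $W_j\supset Z_{j-1}\cup Z_j$. Since $Z_j$ avoids $F$, the closed set $(Z_j)_S$ contains no component of $(Z_{j-1})_S$. Hence $\codim_{\cS}(Z_j\cap Z_{j-1})\geq j$. Together with $\codim_{\cS}(Z_j\setminus Z_{j-1})\geq c$ and $X\in\cS$, this proves \eqref{eq:induction}.

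Put $Z':=Z_c$ and $W:=W_1\cup\dots\cup W_c$. Because $Z_j\subset W_j$, the set $W\setminus Z$ is covered by the sets $W_j\setminus Z_{j-1}$, and so $\codim_{\cS}(W\setminus Z)\geq c-1$. By \ref{H3}, the image of $H_{Z_{j-1}}(X)$ is contained in the image of $H_{Z_j}(X)$ in $H_{W_j}(X)$, and hence also in $H_W(X)$. Thus the image of $H_Z(X)$ in $H_W(X)$ lies in that of $H_{Z'}(X)$, which restricts to zero on $X\setminus Z'$.
\end{proof}

\subsection{Behaviour under localization}
The same set $W$ also serves for classes that are defined only on an open subset of $X$. This is not needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:local}
For the sets $Z'$ and $W$ constructed in the proof of Theorem \ref{thm:body}, there is a constructible subset $B\subset W$ with $\codim_{\cS}B\geq c-1$ and the following property. Every open $V\subset X$ contains an open $V'$ with $V\setminus V'\subset B$ such that $H_Z(V)\to H_W(V'\setminus Z')$ is zero.
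\end{proposition}

\begin{proof}
We may again assume that $X$ is irreducible. First consider a single move, in the notation of the proof of Proposition \ref{prop:step}. Take $B$ from \eqref{eq:B}, and put $V':=V\setminus C[\bar Z\setminus V]$. Since $\Delta[\bar Z\setminus V]$ is disjoint from $V$, we have $V\setminus V'\subset B$. For $U:=V'\setminus Z'$, we have
\[
C\cap((Z\cap V)\times U)=C\cap(\bar Z\times U).
\]
So Lemma \ref{lem:vanishing} applies as before, with $V$ in place of $X$, and $H_Z(V)\to H_W(U)$ is zero.

Now apply this to the $c$ moves in turn. We obtain sets $B_j\subset W_j$, independent of $V$, and open sets $V=V_0\supset\dots\supset V_c$ with $V_{j-1}\setminus V_j\subset B_j$. By \ref{H3}, the image of $H_{Z_{j-1}}(V_{j-1})$ lies in the image of $H_{Z_j}(V_j)$ in $H_{W_j}(V_j)$, and hence also in $H_W(V_c)$. Thus $B:=\bigcup_jB_j$ and $V':=V_c$ have the required properties.
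\end{proof}

\begin{remark}\label{rem:comparison}
To obtain the formulation in \cite[Theorem 5.1]{Sch}, let $f\colon S\to X$ be a morphism with $S$ locally equi-dimensional, and let $c=\codim_XZ$. Let $\cS$ consist of $X$, the irreducible components of $S$, and the closure of $f(S)$. Theorem \ref{thm:body} gives $\dim Z'\leq\dim Z$ and $\dim W\leq\dim Z+1$, and it shows that $f^{-1}(Z')$ and $f^{-1}(W\setminus Z)$ have codimension at least $c$ and $c-1$, respectively, at every point.

For the localization statement, first let $c\geq2$, and put $S^\circ:=S\setminus\overline{f^{-1}(B)}$. Its complement has codimension at least $c-1$ and is empty if $\dim f(S)<c-1$. On an open subset $V\subset X$, classes supported on $Z\cap V$ move along $W\cap V$ to $(Z'\cap V)\cup(V\setminus V')$, and the additional piece $V\setminus V'$ avoids $f(S^\circ)$. If $c=1$, take $W=X$ and $S^\circ=S$, and apply Theorem \ref{thm:body} to $V$.
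\end{remark}

\section{Applications: Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:effacement}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $Z\neq\emptyset$. Put $d=\dim X$ and $c=d-\dim Z$, and let $\cS$ consist of $X$ and the irreducible components of $S$. Theorem \ref{thm:body} gives $Z'$ and $W$, of dimensions at most $d-c$ and $d-c+1$, with the required inclusion of images. This inclusion persists when $Z'$ and $W$ are enlarged, so it only remains to adjust their dimensions.

Let $D\subset X$ be closed and non-empty with $\dim D\leq d-j$. Then \eqref{eq:cut}, for $M=X$ and $\cT=\cS$, gives a closed set $D_j\supset D$ with $\codim_{\cS}(D_j\setminus D)\geq j$. It has dimension at most $d-j$ because $X\in\cS$. Being cut out by $j$ equations, it has pure dimension $d-j$.

Choose a closed point $x\in X$ that lies on no component of $S$ of dimension less than $d$, so that $\codim_{\cS}\{x\}\geq c$. Replace $Z'$ by the set $D_c$ obtained from $D=Z'\cup\{x\}$. Then replace $W$ by the set $D_{c-1}$ obtained from $D=W\cup Z'$. The new sets have pure codimensions $c$ and $c-1$, and they still satisfy $\codim_{\cS}Z'\geq c$ and $\codim_{\cS}(W\setminus Z)\geq c-1$. Hence $Z'$ and $W\setminus Z$ meet $S$ properly.
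\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:effacement}]
For \eqref{it:global}, apply Theorem \ref{thm:main}. As $\dim S<c$, the set $Z'$ is disjoint from $S$, and we take $U=X\setminus Z'$.

For \eqref{it:local}, let $\cS$ consist of $X$ and $S$ in the first case, and of $X$ and the closures of the points of $S$ in the second. Suppose that $c\geq2$, and take $Z'$, $W$, and $B$ as in Proposition \ref{prop:local}. In both cases, $\codim_{\cS}(B\cup Z')\geq c-1$ implies that $B\cup Z'$ is disjoint from $S$. So for each open $V\supset S$, the set $V'\setminus Z'$ is again a neighbourhood of $S$, and $H_Z(V)\to H_W(V'\setminus Z')$ is zero. We pass to the limit over $V$ and, if necessary, enlarge $W$ so that $\dim W=\dim Z+1$.

If $c=1$, take $W=X$. Theorem \ref{thm:body}, applied to an open $V\supset S$ and the restriction of $\cS$ to $V$, gives a neighbourhood $U\subset V$ of $S$ such that $H_Z(V)\to H_X(U)$ is zero. Again we pass to the limit.
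\end{proof}

\end{document}
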